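\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\G}{\mathsf G}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{Step #1}}.}
\newcommand{\topic}[1]{\par\medskip\noindent\underline{#1}}

\title[Branching random walks without symmetry]{A transient branching random walk on a hyperbolic group can accumulate on the whole boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A branching random walk on a nonelementary hyperbolic group $\Gamma$ is transient when its mean offspring number $r$ is at most $R$, the reciprocal of the spectral radius. For symmetric step distributions the limit set $\Lambda_r$ is then known to be small: its Hausdorff dimension equals the growth rate of the trace and is at most half the dimension of $\partial\Gamma$.

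We show that without symmetry a transient branching random walk can have $\Lambda_R=\partial\Gamma$. Our example is a nearest-neighbor walk on a small cancellation group, and almost surely a single line of descent accumulates at every boundary point. In suitable word metrics the dimension jumps at $R$, from the left, from an arbitrarily small fraction of $\dimH\partial\Gamma$ to the full value. We also determine $\dimH\Lambda_r$ for all $r<R$, for every finitely supported irreducible walk on every nonelementary hyperbolic group.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\Gamma$ be a nonelementary hyperbolic group with identity $e$ and word length $|\cdot|$. Let $\mu$ be a finitely supported probability measure whose support generates $\Gamma$ as a semigroup. A branching random walk (BRW) with step distribution $\mu$ has two ingredients.
\begin{enumerate}[(i)]
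\item A Galton--Watson tree $\mathcal T$ without leaves, with mean offspring $r\in(1,\infty)$.
\item Independent $\mu$-distributed labels on the edges of $\mathcal T$. The position $V(u)$ of a particle $u\in\mathcal T$ is the ordered product of the labels between the root and $u$.
\end{enumerate}
Write $p_n$ for the transition probabilities of the $\mu$-random walk and $G_r(x,y)=\sum_nr^np_n(x,y)$ for its Green function, whose radius of convergence is $R>1$. There are two regimes \cite{BP,GM}.
\begin{itemize}
\item If $r\le R$, the BRW is \emph{transient}: every site is visited by finitely many particles.
\item If $r>R$, it is \emph{recurrent}: every site is visited by infinitely many particles.
\end{itemize}

The \emph{limit set} $\Lambda_r$ is the set of accumulation points of the trace $V(\mathcal T)$ in the Gromov boundary $\partial\Gamma$. The growth rate of the trace is
\[
\Gr(r)=\limsup_{n\to\infty}\#\{x\in V(\mathcal T):|x|=n\}^{1/n}.
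\]
We use a visual metric $d_a(\xi,\xi')\asymp a^{-(\xi|\xi')}$ and multiply all Hausdorff dimensions by $\ln a$, so that $\dimH\partial\Gamma$ is the volume entropy \cite{Co}. If $\mu$ is symmetric and $1<r\le R$, then almost surely
\begin{equation}\label{eq:sym}
\dimH\Lambda_r=\ln\Gr(r)=\limsup_{n\to\infty}\frac1n\ln\sum_{|x|=n}G_r(e,x)\le\frac12\dimH\partial\Gamma ,
\end{equation}
and this quantity is continuous on $(1,R]$. This is due to Liggett \cite{Li} and Hueter and Lalley \cite{HL} on trees, to Sidoravicius, Wang and Xiang \cite{SWX} for $r<R$, and to Dussaule, Wang and Yang \cite{DWY} for $r=R$. On free groups, Lai, Ma and Wang \cite{LMW} went on to split $\Lambda_r$ according to the escape speed of the lines of descent, and computed the dimension of each part.

In these results, transience can be read off from the boundary: it holds exactly when $\Lambda_r\ne\partial\Gamma$. The transition at $R$ does not need symmetry, but all the results just quoted assume it.

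\begin{question}\label{q1}
Does every transient BRW on a hyperbolic group have a proper limit set? What is its dimension, and is it the growth rate of the trace?
\end{question}

Our main result answers the first part in the negative.

\begin{theorem}\label{thm:full}
There are a torsion-free nonelementary hyperbolic group $\Gamma$, a finite symmetric generating set $S$ and a probability measure $\mu$ with support $S$ with the following property. For every offspring law with mean $R$ and finite variance, the BRW is transient, and almost surely there is a ray $(u_n)$ in $\mathcal T$ such that $(V(u_n))$ accumulates at every point of $\partial\Gamma$. In particular
\[
\Lambda_R=\partial\Gamma\quad\text{almost surely.}
\]
\end{theorem}

So even the convergence of lines of descent, on which the multifractal decomposition of \cite{LMW} rests, can fail in the transient regime. Below $R$ the first equality in \eqref{eq:sym} always survives, while the second has to be corrected.

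\begin{theorem}\label{thm:sub}
Let $\Gamma$ be any nonelementary hyperbolic group and $\mu$ any step distribution as above. For every offspring law with mean $r\in(1,R)$, almost surely
\[
\dimH\Lambda_r=\ln\Gr(r)=\limsup_{n\to\infty}\frac1n\ln\sum_{|x|=n}\min\{1,G_r(e,x)\}.
\]
\end{theorem}

For symmetric $\mu$ the Green function is bounded and the minimum has no effect. In general it is needed. On a free group, if $\mu(s)$ is close to $1$ for one generator $s$, then $R$ is large and $G_r(e,s^n)\ge(r\mu(s))^n$ can exceed the size of the whole sphere.

Theorem \ref{thm:sub} fails at $r=R$, by as wide a margin as possible.

\begin{theorem}\label{thm:jump}
The pair $(\Gamma,\mu)$ in Theorem \ref{thm:full} can be chosen so that, for every $\delta>0$, there is a word metric on $\Gamma$ in which $\ln\Gr(R)\le\delta\dimH\partial\Gamma$ almost surely, and
\[
\dimH\Lambda_r\le\delta\dimH\partial\Gamma\quad\text{almost surely, for every }r\in(1,R).
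\]
\end{theorem}

\subsection{Related work}
The bound by one half goes back to Liggett \cite{Li} and to Lalley and Sellke \cite{LS}; see \cite{La} for a survey and \cite{CGM} for free products. Hutchcroft \cite{Hu} showed that two independent transient symmetric BRWs meet finitely often. Candellero and Roberts \cite{CR} gave non-symmetric BRWs whose trace has only one end.

At $r=R$, the symmetric theory relies on estimates going back to Gou\"ezel and Lalley \cite{GL} and Gou\"ezel \cite{Go}: paths that avoid a large ball centered on the geodesic between their endpoints have negligible weight. On surface groups this holds without symmetry \cite[Appendix A]{Go}. Our group is designed to carry such paths of large weight.

Several ideas below are borrowed. Tiles of the hyperbolic plane that perform computations appear in Kari \cite{Ka} and in Bartholdi and Mitrofanov \cite{BM}. Making a presentation hyperbolic, and a subgroup finitely generated, by means of long generic words is the device of Rips \cite{Ri}. Corridors in diagrams are the usual tool for distorted subgroups; see Dani and Riley \cite{DR}. The truncation in Theorem \ref{thm:sub} parallels the work of Dekking and Grimmett \cite{DG} on projections of random Cantor sets, and its lower bound uses free semigroups in the manner of Bishop and Jones \cite{BJ}.

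\subsection{Overview of the proofs}
We give two generators $x_\pm$ the weight $z$ and all other letters the weight $z\epsilon$, with $\epsilon$ small.

\topic{Input 1: Long paths of weight one.}
The group contains words in $x_\pm$ of length $q^m$ whose endpoints are at distance at most $2m+1$. Each is the base of a tower of $m$ rows of relators. We prove that at the critical value of $z$ the Green function across every such word is at least $0.9$ (Proposition \ref{prop:green}). Thus these words decide the critical value.

A self-similar family of towers would not do, because a path could gain entropy by moving between copies of the same word at different heights. Our relators therefore carry counters. These force a sequence of rows in which a long enough window determines its own height (Lemma \ref{lem:tower}).

\topic{Input 2: Closed paths are expensive.}
Section \ref{sec:geom} shows that, once local detours have been removed, the total size of a closed path is at most a constant times the number of its letters of weight $z\epsilon$. This reduces the Green function to a one-dimensional problem, which is solved in Section \ref{sec:green}.

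\topic{Tilting.}
The group has a height function $\chi:\Gamma\to\Z$. Multiplying the weights by $e^{-\beta\chi}$ does not change the weight of closed paths, so it preserves transience, but it produces about $e^{\beta j}$ particles at depth $j$. Every generator, pushed down to depth $j$, can be imitated by $O(j)$ letters and tower bases, at a cost of only $e^{-Cj}$. For large $\beta$ the BRW can therefore travel underneath any prescribed path in $\Gamma$ (Section \ref{sec:brw}).

\medskip\noindent\textbf{Notation convention.}
We identify a word $P$ with the path that it labels. Its number of letters is $\ell(P)$, its \emph{value} is the element it represents, and $|P|$ is the word length of the value. A word is \emph{positive} if it has no inverse letter. In Sections \ref{sec:prelim}--\ref{sec:green}, constants $C$ depend only on the presentation and may change from line to line.

\section{Preliminaries}\label{sec:prelim}

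\subsection{The group}
Fix a large integer $q\equiv1\pmod4$. The \emph{horizontal} generators are $x_\pm$, $o_\pm$ and $y_\pm[a,b,c]$, with \emph{marks} $a,b,c\in\{0,1\}$. We put $y_\pm=y_\pm[0,0,0]$. The \emph{vertical} generators are $t$, $\mathsf g_d$ for $d\in\Z/q\Z$, and $\mathsf p_d,\mathsf f_d$ for $d\in\Z/q^2\Z$. We first list the relations with the signs $\pm$ omitted, and call these \emph{shapes}.
\[
\begin{array}{lll}
\text{ground}&\mathsf g_d\;y[a,b,c]\;\mathsf g_{d+1}^{-1}=x^q&\text{if }b=c\text{ and }a=\mathbf 1_{d=0},\\[2pt]
\text{plain}&\mathsf p_d\;y[a,b,c]\;\mathsf p_{d+c}^{-1}=y[a,b,c\mathbf 1_{d=0}]\;y^{q-1},\\[2pt]
\text{flagged}&\mathsf f_d\;y[a,b,c]\;\mathsf f_{d+1}^{-1}=y[1,a,\mathbf 1_{d=0}]\;y^{q-1}&\text{if }b=c,\\[2pt]
\text{idle}&t\,y\,t^{-1}=y^q,\\[2pt]
\text{stop}&t\,o\,t^{-1}=y^{(q-1)/2}\,o\,y^{(q-1)/2},\\[2pt]
\text{cap}&s=o^q&\text{for }s=e,\ x,\ y[a,b,c],\ ut^{-1}.
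\end{array}
\]
In the last line $u$ ranges over the vertical generators other than $t$.

\begin{lemma}\label{lem:code}
For large $q$ one can assign to each shape a code $\mathbf c\in\{+,-\}^q$ that begins and ends with $+$ and has exactly $(q-1)/2$ sign changes, in such a way that no sign sequence of length at least $q/20$ occurs twice in the family of all words $\pm\mathbf c$.
\end{lemma}

\begin{proof}
Choose each sequence $(\mathbf c_i\mathbf c_{i+1})_{i<q}$ as a concatenation of independent uniform pairs $+-$ or $-+$. A repetition gives two different windows of length at least $q/20-1$ that agree. Reveal the pairs in order. The first entry of each pair in the later window is a fair sign and must match an entry already revealed. So two given windows agree with probability at most $2^{3-q/40}$. There are $O(q^6)$ pairs of windows.
\end{proof}

Each shape gives two relations, one for each sign $\varsigma$. The horizontal letter on the left, if there is one, gets the sign $\varsigma$, and the $i$th letter on the right gets the sign $\varsigma\mathbf c_i$. Let $\Gamma$ be the group so presented, and $S$ the set of generators and their inverses.

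A common subword of two different cyclic relators or their inverses has length less than $3q/20+6<q/6$. Hence the presentation is $C'(1/6)$, and $\Gamma$ is torsion-free and hyperbolic \cite{GH,LyS}. It is nonelementary by \eqref{eq:free} below. A relation $u\,v\,u'^{-1}=w$ of one of the first five kinds is a \emph{tile}, with left letter $u$, top $v$, right letter $u'$ and bottom $w$. The following facts are read off from the table.
\begin{itemize}
\item A tile is determined by its top and left letter, and by its top and right letter.
\item There is a homomorphism $\chi:\Gamma\to\Z$ equal to $1$ on the vertical generators and to $0$ on the horizontal ones. Reversing all signs is an automorphism.
\item The letters $o_+,o_-,t,t^{-1}$ generate $\Gamma$ as a semigroup. Indeed, the cap with $s=e$ writes $o_\pm^{-1}$ as positive words in $o_\pm$.
\end{itemize}
The letters $x_+$ and $x_-$ are \emph{cheap}. All other letters of $S$, including $x_\pm^{-1}$, are \emph{costly}. We write $k(P)$ for the number of costly letters of $P$, and call $P$ cheap if $k(P)=0$.

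\subsection{Towers}
A \emph{row} is a sequence of tiles in which the right letter of each is the left letter of the next. A \emph{tower} of height $m$ consists of rows $1,\dots,m$, the top of each being the bottom of the next. The top of row $j$ is \emph{level} $j$, and the bottom of row $1$ is the \emph{base}. If $U$ and $U'$ are the left and right sides, read upward, then the base equals $U\cdot\text{top}\cdot U'^{-1}$ in $\Gamma$. A tower is determined by its top and its left side.

A tower is \emph{cheap} if its base is cheap. It then contains no $o$, and row $1$ is its only ground row. A \emph{supertile} is a cheap tower whose top is a single letter; height $0$ is allowed. Its base is a \emph{full word}, and a subword of a full word is a \emph{block}. For cheap $W$, let $\kappa(W)$ be the least number of full words with concatenation $W$.

A full word of height $m$ has $|w|\le2m+1$. A nonempty block $w$ contains a full word of height at least $\log_q\ell(w)-2$. Climbing from its two ends until they lie under adjacent letters gives
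\begin{equation}\label{eq:block}
|w|+\kappa(w)\le C\ln(1+\ell(w)).
\end{equation}

The marks work as follows. Suppose that row $j$ is flagged and the $\gamma-1$ rows below it are plain. Number the letters of level $j$ by $n=0,1,\dots$. At level $j-\gamma$ only their first descendants carry marks, and the first descendant of the $n$th letter has
\begin{equation}\label{eq:marks}
a=1,\qquad b=\text{the mark $a$ of the $n$th letter},\qquad c=1\iff n\equiv n_0\pmod{q^{2\gamma}}.
\end{equation}
This is because each of the $\gamma$ rows keeps one mark $c$ out of every $q^2$. The classes $n_0$ correspond bijectively to the choices of left letters for these rows, and $n_0=0$ corresponds to all indices $d$ being $0$.

Let $U_m=u_1\cdots u_m$, where $u_1=\mathsf g_0$, $u_j=\mathsf f_0$ for $j=2,4,8,\dots$, and $u_j=\mathsf p_0$ otherwise.

\begin{lemma}\label{lem:tower}
\begin{enumerate}[(a)]
\item If the $j$th flagged row of a cheap tower has at least two tiles, then it is row $2^j$, no row below it is idle, and the left side begins with $U_{2^{j-1}}$.
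\item A supertile of height $m>2^j$ has at least $j$ flagged rows below its top row. In particular, at most half of the rows of a supertile are idle.
\item Let $\gamma$ be a power of two. A positive word of length $q^\gamma$ in the letters $y_\pm[a,b,b]$, with $a=1$ for the first letter only, is the top of a cheap tower both of whose sides are $U_\gamma$.
\item Let $j\ge2$ be a power of two. A positive word in $y_\pm$ of length less than $q^j$ is the top of a cheap tower of height $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k_0=1$ and let $k_1<k_2<\cdots$ be the flagged rows with at least two tiles. The rows between them are plain, since idle tiles accept no marks. We prove by induction that $k_i=2^i$ and that the letters with $a=1$ at level $k_i$ form a residue class modulo $q^{2^i}$. For $i=0$ this is imposed by the ground row.

Suppose it holds for $i$ and that $k_{i+1}$ exists. By \eqref{eq:marks}, the letters with $a=1$ at level $k_i$ are the multiples of $q^{k_{i+1}-k_i}$, and there are at least two of them. So $k_{i+1}=2^{i+1}$. Since $b=c$ at level $k_i$, \eqref{eq:marks} also shows that the letters with $a=1$ at level $k_{i+1}$ form the class $n_0$ modulo $q^{2^{i+1}}$. This completes the induction. Whenever $k_{i+1}$ exists the class at level $k_i$ is $0$, which gives the statement about the left side.

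(b) Suppose that there are only $i<j$ such rows. Level $2^i$ has more than $q^{2^i}$ letters, so at least $q$ of them have $a=1$. But with no further flagged row below the top one, only its first letter can be marked.

(c) For $\gamma=1$ use a ground row. For $\gamma\ge2$ build rows $\gamma,\dots,\gamma/2+1$ with the left letters of $U_\gamma$. In each of them the index $d$ is increased a multiple of $q^2$ times, so the right letters equal the left ones. By \eqref{eq:marks}, level $\gamma/2$ is a concatenation of words as in (c) for $\gamma/2$. Conclude by induction.

(d) Start with a flagged row followed by $j/2-1$ plain rows, with $n_0\equiv-1\pmod{q^j}$. Then $b=c=0$ at level $j/2$, and (c) applies.
\end{proof}

Placing idle rows above the tower in (d) shows that there are supertiles of every large height.

\subsection{Ergodic sums along full words}
Let $\Omega=\{+,-,*\}^\Z$, with shift $\vartheta$. For a function $\varphi$ on $\Omega$, let $\operatorname{var}_n\varphi$ be its largest oscillation on a set where the coordinates in $[-n,n)$ are fixed. Call $\varphi$ \emph{even} if it is unchanged when all signs are reversed. For $\eta>0$ let $\mathcal K$ be the set of even functions with
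\[
|\varphi|\le\eta,\qquad \operatorname{var}_n\varphi\le\eta(1+n)^{-34}\quad(n\ge0).
\]
It is convex and compact in the uniform norm.

\begin{lemma}\label{lem:sums}
There is an affine map $\varphi\mapsto\langle\varphi\rangle$ on $\mathcal K$, of Lipschitz constant $1$ and with $|\langle\varphi\rangle|\le\eta$, such that
\[
\Bigl|\sum_{0\le i<\ell}\varphi(\vartheta^i\zeta)-\ell\langle\varphi\rangle\Bigr|\le C\eta\,\kappa(W)
\]
whenever $\zeta_0,\dots,\zeta_{\ell-1}$ are the signs of a cheap word $W$.
\end{lemma}

\begin{proof}
We may assume that $W$ is full, of height $m$. Put $e_i=\zeta_{i-1}\zeta_i$ for $0<i<q^m$. Codes begin and end with $+$, so the first and last descendants of a letter have its sign. Hence, if $q^{j-1}$ exactly divides $i$, then $e_i$ is the product of two consecutive entries in the code of the tile of row $j$ above $i$. In particular $e_i=-1$ for exactly half of the multiples of any $q^j$.

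Let $s$ be a power of two with $m>4s$. By Lemma \ref{lem:tower}(a)--(c), the shapes in the rows below row $2s$ are the same under every letter of level $4s$ of every such supertile. So
\begin{equation}\label{eq:toeplitz}
e_i\text{ depends only on }i\bmod q^{4s}\text{ when }q^s\nmid i.
\end{equation}

Let $f$ be an even function of the coordinates in $[-n,n)$, and $s$ the least power of two with $q^s\ge2n$. Suppose that $m>16s$. If we replace $e_i$ by $+1$ at all multiples of $q^{4s}$, we obtain a fixed sequence of period $q^{16s}$, by \eqref{eq:toeplitz} for $4s$. Each restored value $-1$ changes $\sum_if(\vartheta^i\zeta)$ by the same amount, by \eqref{eq:toeplitz} for $s$. So this sum is $q^m\langle f\rangle+O(n\|f\|_\infty)$, where $\langle f\rangle$ is the limit of the averages of $f$ along full words. If $m\le16s$, the error is trivially at most $2q^{16s}\|f\|_\infty\le Cn^{32}\|f\|_\infty$.

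Finally, replacing the coordinates outside $[-n,n)$ by $*$ and taking differences writes $\varphi$ as a constant plus $\sum_{n\ge1}f_n$, with $f_n$ as above and $\|f_n\|_\infty\le\eta n^{-34}$.
\end{proof}

\section{Paths with Few Costly Letters}\label{sec:geom}

We use reduced van Kampen diagrams \cite[Chapter V]{LyS}, with the boundary read counterclockwise. A tile in a diagram is a \emph{positive} face if it lies to the left of its bottom edges, and a \emph{negative} face otherwise.

\subsection{Corridors and contacts}\label{sec:corr}
Consider first a reduced diagram without the letters $o_\pm$, whose boundary is cut into $N$ segments, each a vertical letter or a reduced horizontal word. Gluing faces along vertical edges produces \emph{corridors}; a vertical edge in no face is a corridor of length zero. All tiles of a corridor are of one kind.

The top of a corridor is a reduced word, because a tile is determined by its top and one side. Its bottom can cancel only between neighboring faces of opposite orientation, and by fewer than $q/20$ letters. So the \emph{core} of each face, meaning its bottom with $\lfloor q/20\rfloor$ edges removed at each end, survives. No corridor is an annulus, since the inner side of an innermost one would be freely trivial. Hence there are at most $N/2$ corridors. They cut the diagram into \emph{horizontal trees}, which are the vertices of a \emph{dual tree} whose edges are the corridors.

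The contour of a horizontal tree consists of \emph{sides}: horizontal segments of the boundary, and tops and bottoms of corridors. For a side $\sigma$, let $[\sigma]$ be the geodesic between its ends. Every edge of $[\sigma]$ lies in exactly one other $[\sigma']$. A path $[\sigma]\cap[\sigma']$ of positive length is a \emph{contact}. There are at most $2N$ sides, and contacts are noncrossing chords between them, so there are at most $4N$ contacts. By Lemma \ref{lem:code},
\begin{equation}\label{eq:bb}
\text{a contact between two bottoms has length less than }3q/20.
\end{equation}
Indeed, a subpath of length $\lceil 3q/20\rceil$ splits into at most three parts, each common to two faces.

We shall \emph{follow} paths through the diagram. Let $I\subset[\sigma]$ be \emph{monotone}, meaning that its edges all point the same way, and let its tree have $n$ sides. Some contact contains a subpath $I'\subset I$ with $\ell(I')\ge\ell(I)/n$.
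\begin{itemize}
\item If the other side is a top and $\ell(I')\ge4$, we go down. The new path consists of the bottoms of the faces along $I'$, except the first and last. Its length is at least $q\ell(I')/2$.
\item If the other side is a bottom and $\ell(I')\ge3q$, we go up. The new path consists of the tops of the faces whose whole bottom lies in $I'$. Its length is at least $\ell(I')/3q$.
\end{itemize}
We never recross the last corridor, so the trees visited are distinct.

\subsection{Removing the letters $o_\pm$}
A \emph{polygon} is a reduced diagram over the full presentation whose boundary is cut into $N\ge1$ segments. Each segment is a single letter, a reduced word in $x_\pm^{\pm1}$, or the top of a row of flagged faces of the diagram. Remove the open caps, the open stop tiles and the open $o$-edges, and call the remaining components \emph{regions}.

\begin{lemma}\label{lem:bands}
A polygon has at most $CN$ caps and stop tiles, and it has none if there is no letter $o_\pm^{\pm1}$ on its boundary. Its regions are simply connected.
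\end{lemma}

\begin{proof}
Stop tiles glued along $o$-edges form \emph{bands}; an $o$-edge in no stop tile is a band of length zero. Two stop tiles that share their tops, or their lower $o$-edges, would cancel. So bands are monotone in $\chi$, and they end on caps or on the boundary. Each side of a band consists of letters $t^{\pm1}$ and \emph{half-bottoms}. Let $\mathcal Z$ be the planar graph whose vertices are the caps and the exterior, and whose edges are the bands.

\step{1} \emph{If a simple closed curve in the interior surrounds $f\ge1$ caps and crosses $\mathcal Z$ in $n$ points, then $4f\le3n-3$.}

Call a corner of $\mathcal Z$ at a cap \emph{ordinary} if it lies between two consecutive letters of the right-hand side of the relation. Each cap has one other corner. At an ordinary corner, the side of a band through the terminal vertices of its edges meets the side of a band through the initial vertices of its edges. So no disc face of $\mathcal Z$ is a monogon with an ordinary corner.

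Consider a disc face that is a bigon with ordinary corners. Its boundary word is a consequence of the tile relations. These hold for the affine maps $\xi\mapsto\xi+1$, assigned to the horizontal generators, and $\xi\mapsto q\xi$, assigned to the vertical ones. The two sides map to powers of dilations with fixed points $1/2$ and $-1/2$. So both bands have length zero. We merge edges separated by such bigons. By Lemma \ref{lem:code}, each merged edge contains fewer than $q/20$ bands.

Collapse the outside of the curve to one vertex. The resulting graph has $f+1$ vertices and $E\ge10f$ edges. At most $f+n$ of its disc faces have a corner that is not ordinary, and the others have at least three sides. Euler's formula gives $2\le f+1-E+f+n+2E/3$, and the claim follows.

\step{2} By Step 1 there are at most $N$ caps, hence at most $CN$ bands, and every cap is joined to the boundary in $\mathcal Z$. This gives the last two assertions of the lemma. The cases $n=1,2$ show that the graph whose vertices are the regions and whose edges are the bands has no loops or multiple edges. A simple planar graph has a vertex of degree at most $5$, so we can assign each band to an adjacent region in such a way that no region gets more than five bands.

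Let $N_\Delta$ be the number of boundary segments of a region $\Delta$, counting a side of a band as one segment. Then $\sum_\Delta N_\Delta\le CN$. It remains to show that a band adjacent to $\Delta$ has length at most $CN_\Delta$.

\step{3} Apply \S\ref{sec:corr} to $\Delta$, with the sides of bands cut into letters $t^{\pm1}$ and half-bottoms. Call a horizontal tree \emph{regular} if its contour meets $\partial\Delta$ only in two half-bottoms, each lying between two letters $t^{\pm1}$ of one band. It then has four sides, with an idle corridor above and one below. Every irregular vertex of degree at most $2$ in the dual tree contains an endpoint of one of the $N_\Delta$ segments. So the dual tree has at most $N_\Delta$ leaves, and the irregular trees have at most $CN_\Delta$ sides in total.

Start at a regular tree on our band. The bound \eqref{eq:bb} also applies to half-bottoms, so at least $q/6$ edges of the half-bottom of our band lie on the top of the corridor below. Follow this path downward. Stop when $\ell(I')<q$ or when the other side is a word in $x_\pm^{\pm1}$; by \eqref{eq:bb}, in every other case we can go down. Suppose that we visit $A$ regular trees, and irregular trees with $B$ sides in total. The first step produces a length of at least $q^2/12$, and each later regular tree multiplies the length by at least $q/8$. Hence $B\ge1$, and the final path has length at least $q^{A/2}e^{-B}$.

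If this length is less than $q$, then $A\le CB$. Otherwise the final path contains the base of a supertile of height $h\ge A/2-B-2$, whose rows lie in the last $h$ corridors crossed. At most $B$ of these are not idle, so $h\le2B$ by Lemma \ref{lem:tower}(b). Again $A\le CB$.

Do this first from the highest regular tree on the band. When the descent stops or leaves the band, start again from the highest regular tree on the band that has not been visited. These descents are disjoint paths in the dual tree, and they cover all regular trees on the band. So the band has length at most $CN_\Delta$.
\end{proof}

A horizontal boundary word without $o$ therefore bounds a diagram with no corridors. Thus
\begin{equation}\label{eq:free}
x_+\text{ and }x_-\text{ freely generate a free subgroup of }\Gamma .
\end{equation}
From now on, the faces, corridors, sides and contacts of a polygon are those of its regions, and each edge of a removed face counts as a segment of length one. There are at most $CN$ segments, corridors, sides and contacts, and the dual graph is a forest.

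\subsection{Tracking and size estimates}

\begin{lemma}\label{lem:track}
There is $C$ with the following property. Let $W$ be a cheap word containing a full word of height $m$, and let $\Pi$ have the same value as $W$. If $m\ge C(1+k(\Pi))$, then the paths $W$ and $\Pi$ have a common subpath of length at least $q^{m/2}$.
\end{lemma}

\begin{proof}
Take a polygon for $W\Pi^{-1}$ with $N\le2k(\Pi)+2$, and follow the base of the given supertile $\Sigma$. The trees visited have at most $CN$ sides in total, so all paths obtained have length at least $q^{m-CN}$. By \eqref{eq:bb} we go up $j$ times, then down $j'$ times, and then reach a cheap segment of $\Pi$. Here $j,j'\le CN$. Cheap letters are not tops, so if $j=0$ then $j'=0$ and we are done.

By Lemma \ref{lem:code}, the faces met on the way up are tiles of $\Sigma$. So there is a supertile $\Sigma_0\subset\Sigma$ of height at least $m-CN$ whose level $j$ is also the top of a tower of height $j'$ with base in $\Pi$. Replacing the lowest $j$ rows of $\Sigma_0$ by this tower gives a supertile $\Sigma_1$.

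Let $\gamma\le CN$ be a power of two larger than $j$ and $j'$. By Lemma \ref{lem:tower}, rows $\gamma$ and $2\gamma$ of $\Sigma_0$ are consecutive flagged rows below the top. They also belong to $\Sigma_1$, where the distance $\gamma$ between them forces the same heights. So $j=j'$, both left sides begin with $U_\gamma$, and $\Sigma_1=\Sigma_0$.
\end{proof}

\begin{lemma}\label{lem:runs}
Consider a polygon in which every segment with more than one letter is a cheap word or the top of a row of positive faces.
\begin{enumerate}[(a)]
\item It has at most $CN$ negative faces.
\item Let $W_1,W_2,\dots$ be some of its cheap segments, in boundary order. There are integers $m_i\le CN$ and $\kappa_i$ such that the polygon contains a supertile of height $m_i$ with base in $W_i$, the word $W_i$ is a concatenation of $\kappa_i$ full words of height at most $m_i$, and
\[
\sum_i\bigl(|W_i|+\kappa_i\bigr)\le C\Bigl(N+\sum_im_i\Bigr).
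\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) To the left of a core edge of a negative face there is the top of a negative face, a segment of length one, or the bottom of another corridor. If there are $f$ negative faces, \eqref{eq:bb} gives $0.9\,qf\le f+CN$.

(b) Call $W_i$ a \emph{run} of level $0$. Given a run of level $h$ and a corridor, the faces of the corridor whose whole bottom lies in the run are positive and consecutive. If there are any, their tops form a run of level $h+1$. Each edge of a run is the top of a supertile with base in $W_i$. Distinct runs have no common edge, and each corridor carries at most one run of $W_i$, because the dual graph is a forest. Let $m_i$ be the highest level of a run of $W_i$, and $\rho_i$ the number of its runs of positive level. Then $m_i\le\rho_i\le CN$.

Call an edge of a run \emph{exposed} if it is not under a higher run, and let $\kappa_i$ count the exposed edges of the runs of $W_i$. The bases below them partition $W_i$, and going over the top of each run gives $|W_i|\le\kappa_i+2\rho_i$. The endpoints of contacts cut the runs into at most $CN+\sum\rho_i$ parts. A part that lies along a bottom has at most $2q$ exposed edges. The edges of the other parts are segments of length one or tops of negative faces. So $\sum\kappa_i\le C(N+\sum\rho_i)$.

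It remains to bound $\sum\rho_i$. Say that $i$ is \emph{inner} for a corridor if the corridor carries runs of $W_{i'}$, $W_i$ and $W_{i''}$ with $i'<i<i''$. The corridor and three supertiles below it then form a connected set joining these three segments. Two such sets for the same $i$ must intersect, by planarity. An edge has at most one face above it on its left, so this forces one corridor to lie below the other in a tower over $W_i$. Hence $i$ is inner for at most $m_i$ corridors. Each corridor carries at most two other runs, so $\sum\rho_i\le CN+\sum m_i$.
\end{proof}

Apply this with a single $W_i$, closing $W$ by a geodesic in case (a) below.

\begin{corollary}\label{cor:size}
Let $W$ be a cheap word.
\begin{enumerate}[(a)]
\item Every subword $X$ of $W$ satisfies $|X|+\kappa(X)+\ln(1+\ell(X))\le C|W|$.
\item If $\Pi W$ has value $e$, then $|W|\le Ck(\Pi)$.
\end{enumerate}
\end{corollary}

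\subsection{Taut words}
For $\Pi=W_0s_1W_1\cdots s_kW_k$, with $W_i$ cheap and $s_i$ costly, put $\|\Pi\|=k+\sum|W_i|$. Fix a large constant $C_0$. A \emph{detour} is a word $Q$ with $k(Q)\ge1$ that has the same value as a cheap word and satisfies $|Q|\le C_0k(Q)$. A word is \emph{taut} if none of its subwords is a detour.

\begin{proposition}\label{prop:taut}
If $C_0$ is large enough, then for all taut words $\Pi_1,\Pi_2$, possibly empty,
\[
\|\Pi_1\|+\|\Pi_2\|\le C\bigl(1+k(\Pi_1\Pi_2)+|\Pi_1\Pi_2|\bigr).
\]
\end{proposition}

\begin{proof}
Close $\Pi_1\Pi_2$ by a geodesic. Take a polygon whose segments are the maximal cheap subwords $W_i$ of $\Pi_1$ and of $\Pi_2$, which we call \emph{pieces}, and all the remaining letters. By Lemma \ref{lem:runs}, it suffices to prove that $\sum m_i\le CN$.

\step{1} A \emph{story} of size $\gamma$ is an ascending path of $\gamma+1$ corridors in the dual forest, of which the first and last are flagged and the others are plain. Root each tree of the forest. Ignore the pieces with $m_i\le32$. For any other piece let $2^{s+4}<m_i\le2^{s+5}$, and take a supertile of height $m_i$ over $W_i$. Its rows $2^s,2^{s+1},\dots,2^{s+4}$ delimit four stories.

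If the root is on the upper side of the corridor of row $2^{s+2}$, the piece \emph{claims} the plain corridors of the first story, and its \emph{witness} is the second story. Otherwise it claims those of the fourth story, and its witness is the third. Walking toward the root from a claimed corridor, the first two flagged corridors that we meet delimit the witness. So pieces with different witnesses claim disjoint sets of corridors. If $\gamma_{\mathcal A}$ is the size of a witness $\mathcal A$, we obtain
\begin{equation}\label{eq:witness}
\sum_{\text{distinct witnesses }\mathcal A}\gamma_{\mathcal A}\le CN,\qquad m_i\le16\gamma_{\mathcal A}\ \text{ if $\mathcal A$ is the witness of }W_i.
\end{equation}

\step{2} Fix a witness $\mathcal A$ of size $\gamma$, with top corridor $\mathcal C$. A face of $\mathcal C$ is \emph{grounded} if it is the top tile of a supertile of height $2\gamma$ whose base lies in a piece, whose rows $\gamma,\dots,2\gamma$ lie in $\mathcal A$, and whose sides both begin with $U_\gamma$. By Lemma \ref{lem:tower}(a) and (c),
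\begin{equation}\label{eq:ground}
\parbox{0.82\textwidth}{if a tower has its base in a piece, its upper rows in $\mathcal A$, and at least two tiles in $\mathcal C$, then the first of these tiles is grounded.}
\end{equation}
So every piece with witness $\mathcal A$ lies under a grounded face.

Let $T,T'$ be consecutive grounded faces over different pieces. Contacts are connected, so the cores of the faces between $T$ and $T'$ lie on the top of the next corridor of $\mathcal A$, and so on down through $\mathcal A$. If one of these faces is negative, it has at least $2^\gamma$ negative descendants in the lowest corridor of $\mathcal A$. Each descendant determines $\mathcal A$, $T$ and $T'$, by climbing to the next flagged corridor. Let $n_{\mathcal A}$ be the number of pairs $(T,T')$ separated by a negative face. Then Lemma \ref{lem:runs}(a) gives $\sum_{\mathcal A}\gamma_{\mathcal A}n_{\mathcal A}\le CN$.

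Let $Q$ be the boundary arc from the base under $T$ to the base under $T'$. By planarity, these arcs are disjoint for different pairs. We show below that, if all faces between $T$ and $T'$ are positive, then $Q$ and the two bases cannot lie in one of the words $\Pi_1,\Pi_2$. There are therefore at most two such pairs, and at most $3+n_{\mathcal A}$ pieces have the witness $\mathcal A$. With \eqref{eq:witness}, this proves the proposition.

\step{3} Suppose that $Q$ and the two bases lie in one taut word, so that $k(Q)\ge1$, and that the $L$ faces between $T$ and $T'$ are positive. Each of them tops a tower through $\mathcal A$. By Lemma \ref{lem:tower}(c), this tower extends, not necessarily within the diagram, to a supertile whose sides begin with $U_\gamma$. Hence $Q$ has the value of a concatenation $X=X_1\cdots X_L$ of full words of height $2\gamma$, and $|X|\le L+4\gamma$.

We claim that $L\le C(k(Q)+\gamma)$. Consider the subdiagram bounded by $Q$, the two bases, the outer sides of the two supertiles, and the tops of the faces from $T$ to $T'$. It is a polygon with at most $C(k(Q)+\gamma)$ segments, to which Lemma \ref{lem:runs}(a) applies. Follow the descendants of the $L$ faces down to the edges that are not tops of faces, and call these edges leaves. A leaf outside the pieces is a segment of length one or lies on a negative face, so there are at most $C(k(Q)+\gamma)$ of them. The leaves on $Q$ come in the order of their ancestors, and $Q$ changes piece at most $k(Q)$ times.

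If the claim were false, two adjacent faces would thus have all their leaves in one piece. Their descendants would all lie on one path in the dual forest, and so would form a tower. This contradicts \eqref{eq:ground}, as $T$ and $T'$ are consecutive.

\step{4} If $k(Q)\ge\gamma$, then $|X|\le Ck(Q)$, so $Q$ is a detour. Otherwise $|X|\le C\gamma$. Let $Q'$ be the part of $Q$ that starts at the end $v$ of its longest common prefix with $X$, and ends at its next visit to a vertex of $X$ that is not before $v$. It has the value of a subword $X'$ of $X$ and avoids the interior vertices of $X'$. By \eqref{eq:free}, $k(Q')\ge1$.

By Lemma \ref{lem:track}, every full word in $X'$ has height at most $Ck(Q')$. If $X'$ contains some $X_j$, this gives $|X'|\le C|X|\le C\gamma\le Ck(Q')$. If not, $X'$ consists of at most two blocks, and \eqref{eq:block} gives $|X'|\le Ck(Q')$. So $Q'$ is a detour. The constants in Steps 3 and 4 do not depend on $C_0$, so for large $C_0$ we have a contradiction.
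\end{proof}

\subsection{Heavy words}
A word is \emph{$A$-heavy} if it can be written $P_0s_1P_1\cdots s_kP_k$, where $k\ge1$, the $s_i$ are costly letters, and $k+\sum|P_i|\le Ak$. We call the $s_i$ its \emph{chosen} letters. The words $P_i$ are arbitrary.

\begin{lemma}\label{lem:reduce}
There is $A_1$ such that every word $P$ can be cut into single letters and $A_1$-heavy factors with the following properties. Each heavy factor has the value of a cheap word, and replacing the heavy factors by these cheap words gives a taut word $\Pi$.
\end{lemma}

\begin{proof}
Start with single letters. If the current word $\Pi$ is not taut, take a shortest detour $Q$ in it. Without its last letter $Q$ is taut, so $\|Q\|\le Ck(Q)$ by Proposition \ref{prop:taut}. Merge all the factors that $Q$ meets into one. The new factor has the value of a cheap word.

It consists of a middle part, which corresponds to a subword $Q'$ of $Q$ containing all its costly letters, and at most one old heavy factor at each end. Choose the costly letters of $Q'$, and keep the chosen letters of these two end factors. By Corollary \ref{cor:size}(a), $\|Q'\|\le A_1k(Q)$ for a constant $A_1$. By the triangle inequality, the new factor is $A_1$-heavy. Since $k(\Pi)$ decreases, the procedure ends.
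\end{proof}

\begin{lemma}\label{lem:bypass}
There is $A_2\ge A_1$ with the following property. Let $P$ join the two ends of a block $w$, in either direction, without visiting an interior vertex of $w$. If $k(P)\ge1$, then $P$ is $A_2$-heavy. The block may be empty.
\end{lemma}

\begin{proof}
Let $\Pi$ be given by Lemma \ref{lem:reduce}, and put $k=k(\Pi)$ and $m=\ln(2+\ell(w))$. By Proposition \ref{prop:taut} and \eqref{eq:block}, $\|\Pi\|\le C(k+m)$. Let $c>0$ be small. If $k\ge cm$, choose the costly letters of $\Pi$. By Corollary \ref{cor:size}, this covers the case where $w$ is nonempty and $P$ goes backward.

Suppose that $k<cm$. We claim that some heavy factor has $k'\ge m/C$ chosen letters. If $k=0$ and $m$ is bounded, any heavy factor will do, and there is one because $k(P)\ge1$. Otherwise, as $c$ is small, Lemma \ref{lem:track} gives a common subpath of $\Pi$ and $w$ of length at least $e^{m/C}$. Its interior vertices are not on $P$, so it lies in the replacement of a single heavy factor. By Corollary \ref{cor:size}(a), the value of that factor has length at least $m/C$, which proves the claim.

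Now choose these $k'$ letters together with the costly letters of $\Pi$. The resulting sum is at most $C\|\Pi\|+A_1k'\le C(k+k')$.
\end{proof}

\section{The Green Function at the Critical Point}\label{sec:green}

Give weight $z$ to each cheap letter and $z\epsilon$ to each costly one. The weight of a word is the product of the weights of its letters. Let $\G_z(g)$ be the total weight of the words with value $g$, and $\G_z^n(g)$ that of those with at most $n$ letters. Put $z_c=\sup\{z:\G_z(e)<\infty\}$. For $g\in\Gamma$, let $k(g)$ be the least number of costly letters in a word with value $g$.

\begin{proposition}\label{prop:green}
There is $K$ such that, for all small enough $\epsilon$, we have $1/2<z_c<2$, and $\G=\G_{z_c}$ has the following properties.
\begin{enumerate}[(a)]
\item $\G(e)\le1.1$, and $\G(g)\le K^{1+|g|}(K\epsilon)^{k(g)}$ for every $g$.
\item For $g\in\Gamma$ and $j\ge0$, the sum of $\G(v)\G(v^{-1}g)$ over all $v$ with $\chi(v)\ge j$ or $|v|\ge K(1+|g|+j)$ is at most $K^{1+|g|}(K\epsilon)^j$. For $j=0$ this bound holds for the sum over all $v$.
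\item $\G(w)\ge0.9$ for every full word $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\eta\le1/100$ so small that the bound in Lemma \ref{lem:sums} is at most $1/100$ for full words, and at most $\ln(1+\ell(W))$ for blocks. The constant $K$ is chosen in Step 3, and the constants $C$ do not depend on it. Let $0<z\le2$, and consider the hypothesis
\begin{equation}\tag{$H_n$}
\G_z^n(g)\le K^{1+|g|}\quad\text{for all }g\in\Gamma .
\end{equation}
It holds for $n=0$. In Steps 1--4 we assume $(H_{n-1})$.

For an $A_2$-heavy word with $k$ chosen letters, there are at most $C^k$ possibilities for these letters and for the values of the $P_i$. So the $A_2$-heavy words with value $g$ and at most $n$ letters have total weight at most
\begin{equation}\label{eq:heavy}
\sum_{k\ge\max(1,|g|/A_2)}\bigl(C\epsilon K^{A_2+1}\bigr)^k\le\delta^{1+|g|}.
\end{equation}
Here and below, $\delta$ denotes a quantity that tends to $0$ with $\epsilon$, uniformly in $n$ and $z$.

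\step{1} \emph{Excursions from a block.} Let $w$ be a block with vertices $v_0,\dots,v_\ell$. Let $J(i,j)$ be the total weight of the paths from $v_i$ to $v_j$ that have at most $n$ letters, contain a costly letter, and have no intermediate vertex on $w$. By \eqref{eq:free}, the only other excursions from $w$ are its edges, traversed forward.

Let $a_0=\min(i,j)$ and $b_0=\max(i,j)$. For a path, let $E_0$, $E_a^-$ and $E_b^+$ be the indicators that no intermediate vertex is a $v_l$ with $l\in[a_0,b_0]$, $l\in[a,a_0)$ and $l\in(b_0,b]$, respectively. Put $E^-_{a_0+1}=E^+_{b_0-1}=0$. Let $\Delta_{a,b}(i,j)$ be the weighted sum of $E_0(E_a^--E_{a+1}^-)(E_b^+-E_{b-1}^+)$ over the paths from $v_i$ to $v_j$ with a costly letter and at most $n$ letters. Then
\[
J(i,j)=\sum_{0\le a\le a_0}\ \sum_{b_0\le b\le\ell}\Delta_{a,b}(i,j).
\]
The term $\Delta_{a,b}(i,j)$ depends only on $i-a$, $j-a$ and the subword $w'$ between $v_a$ and $v_b$. It is unchanged when all signs are reversed.

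A path contributing to it visits $v_a$ and $v_b$ and has no intermediate vertex in the interior of $w'$. If $b-a\ge2$, its part between these two visits is $A_2$-heavy by Lemma \ref{lem:bypass}, and the two remaining parts are controlled by $(H_{n-1})$. If $b-a\le1$, the path itself is $A_2$-heavy. By \eqref{eq:heavy} and Corollary \ref{cor:size}(a),
\begin{equation}\label{eq:delta}
|\Delta_{a,b}(i,j)|\le2K^{2+C|w'|}\delta^{1+|w'|},\qquad\text{hence}\qquad|\Delta_{a,b}(i,j)|\le\delta(1+b-a)^{-40}.
\end{equation}

\step{2} \emph{A harmonic function.} For $\varphi\in\mathcal K$ let $\psi=\varphi-\langle\varphi\rangle$. Let $\psi_j(\zeta)=\sum_{0\le i<j}\psi(\vartheta^i\zeta)$ for $j\ge0$, and $\psi_j(\zeta)=-\sum_{j\le i<0}\psi(\vartheta^i\zeta)$ for $j<0$. Define
\[
\Psi\varphi(\zeta)=\sum_{a,b,j}\Delta_{a,b}(0,j)\,e^{\psi_j(\zeta)},
\]
where $0$ and $j$ lie in $[a,b]$, and $\zeta$ spells a block on $[a,b)$, possibly empty, which is used to compute $\Delta_{a,b}$.

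There are at most $(1+l)^2$ terms with $b-a=l$, and $e^{\psi_j}\le1+l$ in each. So $|\Psi\varphi|\le\delta$ by \eqref{eq:delta}. If $\zeta$ and $\zeta'$ agree on $[-m,m)$, the terms with $l\le m/2$ have the same coefficients, and their exponentials differ by at most $Cl(1+l)(1+m)^{-34}$. The terms with $l>m/2$ contribute at most $\delta(1+m)^{-36}$. Hence $\operatorname{var}_m\Psi\varphi\le\delta(1+m)^{-34}$.

For small $\epsilon$, the map $\varphi\mapsto\ln(1-\Psi\varphi)$ is therefore a continuous map of $\mathcal K$ into itself. By Schauder's theorem it has a fixed point $\varphi$. Put $\lambda_n=e^{\langle\varphi\rangle}\in[e^{-\eta},e^\eta]$.

For a cheap word $W$, let $\zeta^W$ consist of its signs, starting at position $0$ and surrounded by $*$, and let $h(i)=\exp\psi_i(\zeta^W)$. If $W=w$ is a block of length $\ell$, the equation $e^\varphi+\Psi\varphi=1$ reads
\[
\lambda_nh(i+1)+\sum_{j=0}^\ell J(i,j)h(j)=h(i),\qquad0\le i\le\ell .
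\]
So we get a Markov chain on $\{0,\dots,\ell+1\}$, absorbed at $\ell+1$. From $i$ it makes a \emph{forward move} to $i+1$ with probability $\lambda_nh(i+1)/h(i)\ge e^{-\eta}$, and otherwise it jumps to $j$ with probability $J(i,j)h(j)/h(i)$. Started at $0$, it hits $\ell$, and the expected number of its visits there is at most $e^\eta$. A path from $v_0$ to $v_\ell$ splits uniquely into excursions from $w$. Hence, if $z\le\lambda_n$,
\begin{equation}\label{eq:blockbound}
\G_z^n(w)\le e^\eta/h(\ell)\quad\text{for every block }w\text{ of length }\ell .
\end{equation}

\step{3} \emph{If $z\le\lambda_n$, then $(H_n)$ holds.} Let $W$ be a cheap word, and write $W[i,j]$ for its subword between positions $i$ and $j$. Consider the words with at most $n$ letters that are concatenations of cheap letters and heavy factors as in Lemma \ref{lem:reduce}, and that become $W$ after replacement. We claim that their total weight is at most $C^{1+|W|}$.

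Cut $W$ into $\kappa(W)$ full words. Each cut point is either an endpoint of a factor, or lies strictly inside the interval $[i,j]$ that replaces a heavy factor. By \eqref{eq:heavy}, Lemma \ref{lem:sums} and Corollary \ref{cor:size}(a), the heavy factors for $[i,j]$ have weight at most $(j-i)^{-3}h(i)/h(j)$. Remove these factors, and cut the word at the other cut points. At most $\kappa(W)$ parts remain, and the value of each is a block $W[i,j]$. By \eqref{eq:blockbound} and the summability of $\operatorname{var}_m\varphi$, such a part contributes at most $Ch(i)/h(j)$.

The ratios of $h$ telescope, and the sum of $(j-i)^{-3}$ over the intervals containing a given point is bounded. The total weight is thus at most $C^{1+\kappa(W)}/h(\ell(W))\le C^{1+|W|}$, as claimed.

Now apply Lemma \ref{lem:reduce} to two words $P_1,P_2$, each with at most $n$ letters, such that $P_1P_2$ has value $g$. Suppose that the taut words $\Pi_1,\Pi_2$ have $k$ costly letters in all. By Proposition \ref{prop:taut} and \eqref{eq:free}, there are at most $C^{1+|g|+k}$ such pairs $(\Pi_1,\Pi_2)$. By the claim, each comes from words of total weight at most $\epsilon^kC^{1+|g|+k}$. So for a large constant $K$ and small $\epsilon$, the pairs $(P_1,P_2)$ with $k\ge j$ have total weight at most $K^{1+|g|}(K\epsilon)^j$.

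Taking $P_2$ empty gives $(H_n)$ and the second bound in (a) for $\G^n_z$. The value $v$ of $P_1$ satisfies $\chi(v)\le k$ and $|v|\le\|\Pi_1\|\le K(1+|g|+k)$, so (b) holds for $\G_z^n$ as well. Finally, \eqref{eq:blockbound} for the empty block gives $\G_z^n(e)\le e^\eta$.

\step{4} \emph{If $z>\lambda_n$, then $\G_z(e)=\infty$.} Let $w$ be a full word of height $m$, and $\ell=q^m$. By \eqref{eq:delta}, the mean increments of the chain are at most $2$. So the number $F$ of forward moves before it hits $\ell$ has $\E F\ge\ell/4$. By Jensen's inequality,
\[
\G_z(w)\ge\frac{\E[(z/\lambda_n)^F]}{h(\ell)}\ge0.9\,(z/\lambda_n)^{q^m/4}.
\]
But $\G_z(e)\ge(z\epsilon)^{2m+1}\G_z(w)$, and $m$ is arbitrary.

\step{5} \emph{Conclusion.} Steps 3 and 4 show that $e^{-\eta}\le z_c\le e^\eta$, and that for $z<z_c$ the induction never stops. Letting $n\to\infty$ and then $z\uparrow z_c$ proves (a) and (b).

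For $z\in(z_c,2]$, the induction stops at a first $n=n(z)$ with $z>\lambda_n$, and (b) holds for $\G_z^{n-1}$. A word with $l$ letters can be cut into two nonempty words in $l-1$ ways. So the words with value $g$ and between $L+1$ and $n$ letters have weight at most $K^{1+|g|}/L$, uniformly in $z$. It follows that, as $z\downarrow z_c$, the upper limit of each $J(i,j)$ is at most the weight at $z_c$ of the corresponding excursions of unrestricted length.

Fix a full word $w$ of length $\ell$. There is $N_0$, independent of $z$, such that the chain hits $\ell$ within $N_0$ moves with probability at least $0.99$. Since $z>\lambda_n$, the concatenations of at most $N_0$ excursions from $v_0$ to $v_\ell$ have weight at least $0.99/h(\ell)\ge0.9$. This weight is a fixed polynomial in $z$ and the $J(i,j)$, with nonnegative coefficients. Letting $z\downarrow z_c$ proves (c).
\end{proof}

\section{Proofs of Theorems \ref{thm:full} and \ref{thm:jump}}\label{sec:brw}

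Fix a small $\epsilon$, and let $\omega(P)$ be the weight of a word at $z=z_c$. For $\beta>0$ put
\[
\mu(s)=\omega(s)\,e^{-\beta\chi(s)}/Z\quad(s\in S),\qquad Z=\sum_{s\in S}\omega(s)\,e^{-\beta\chi(s)}.
\]
Closed words have $\chi=0$, so $R=Z$. In the BRW with mean offspring $R$, the expected number of particles whose ancestral labels spell $P$ is $\omega(P)e^{-\beta\chi(P)}$. Thus
\begin{equation}\label{eq:tilt}
G_R(e,g)=\G(g)\,e^{-\beta\chi(g)}<\infty,
\end{equation}
and the BRW is transient. We call $-\chi$ the \emph{depth}. In this section $C$ and $c$ may depend on $\epsilon$, except where stated, but not on $\beta$.

\begin{proof}[Proof of Theorem \ref{thm:full}]
\step{1} \emph{A route.} Choose letters $s_0,s_1,\dots$ in $\{o_+,o_-,t,t^{-1}\}$ so that the products $g_n=s_0\cdots s_{n-1}$ take every value in $\Gamma$ infinitely often. Put $j_n=2^{n+1}$. We construct a route from $e$ through all the points $g_nt^{-j_n}$, made of \emph{steps} that are single letters or full words.

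It begins with $t^{-2}$. At stage $n$, with $j=j_n$, it has to represent $t^js_nt^{-j}$ and then $t^{-j}$. For $s_n=t^{\pm1}$ we use single letters. For $s_n=o_\pm$, the stop and idle relations give
\[
t^js_nt^{-j}=L\,o'L',\qquad o'\in\{o_+,o_-\},
\]
where $L$ and $L'$ are positive words in $y_\pm$ of length $(q^j-1)/2$. Each is a concatenation of $j(q-1)/2$ bases of idle towers of height less than $j$ with a single top letter. By Lemma \ref{lem:tower}(d), $L=U^{-1}WU'$, where $U$ and $U'$ are positive vertical words of length $j$ and $W$ is cheap. Moreover, $W$ is a concatenation of at most $qj$ full words of height at most $2j$. We use the letters of $U^{-1}$, these full words, and the letters of $U'$ as steps, and do the same for $L'$.

Stage $n$ has between $j$ and $Cj$ steps. It takes place at depth at least $j-n-1\ge j/2$, and its full words lie $j$ levels lower still.

\step{2} \emph{Families of paths.} Let the $i$th step go from $v_{i-1}$ to $v_i$. If it is a letter, let $\mathcal P_i$ consist of that letter. If it is a full word $w$ at stage $n$, let $\mathcal P_i$ consist of the paths from $v_{i-1}$ that end at their first visit to $v_i$, rise by less than $j=j_n$, and stay within distance $K(5j+2)$ of $v_{i-1}$.

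All first-visit paths together have weight $\G(w)/\G(e)\ge0.8$. Since $|w|\le4j+1$, Proposition \ref{prop:green}(b) shows that the two restrictions remove at most $K^{4j+2}(K\epsilon)^j\le0.1$. So in both cases $\omega(\mathcal P_i)\ge c$. Every vertex on a path of $\mathcal P_i$ has depth at least $ci-C$ and lies within distance $Ci$ of $v_{i-1}$.

\step{3} \emph{Survival.} No word of $\mathcal P_i$ is a proper prefix of another. So the numbers of particles whose ancestral labels lie in $\mathcal P_1\cdots\mathcal P_i$, $i\ge0$, form a Galton--Watson process in a varying environment. Its $i$th offspring variable $Y_i$ has mean $M_i=\omega(\mathcal P_i)e^{-\beta(\chi(v_i)-\chi(v_{i-1}))}$. Hence
\[
M_1\cdots M_i\ge c^i\,e^{-\beta\chi(v_i)}.
\]
Decompose pairs of particles according to the position $v$ of their last common ancestor. By \eqref{eq:tilt},
\[
\frac{\E[Y_i(Y_i-1)]}{M_i^2\,M_1\cdots M_{i-1}}\le C'c^{-i-1}\sum_v\G(v_{i-1}^{-1}v)\,\G(v^{-1}v_i)^2\,e^{\beta\chi(v)},
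\]
where $v$ ranges over the vertices of the paths in $\mathcal P_i$, and $C'$ depends on the offspring variance. By Step 2 and Proposition \ref{prop:green}(a), the right side is at most $C'e^{Ci-\beta(ci-C)}$. Fix $\beta$ so large that this is summable, and that $\sum_i(M_1\cdots M_i)^{-1}<\infty$.

The normalized process is then a martingale bounded in $L^2$, so it survives with positive probability. Its generations are finite. By K\"onig's lemma, on survival some ray of $\mathcal T$ visits all the points $g_nt^{-j_n}$. This ray accumulates at $g\,t^{-\infty}$ for every $g\in\Gamma$, where $t^{-\infty}\in\partial\Gamma$ is the repelling point of $t$. These points are dense in $\partial\Gamma$, because $\Gamma$ acts minimally there.

The existence of a ray that accumulates everywhere is invariant under translations, and passes from the descendants of any particle to the whole BRW. Since the size of the generations tends to infinity, its probability is $1$.
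\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Let $B_L$ be the set of the $2^L$ products of $L$ factors, each equal to $x_+x_-^{-1}$ or $x_+x_+x_-^{-1}$. Let $|\cdot|_L$ be the word length for $S\cup B_L\cup B_L^{-1}$. By \eqref{eq:free}, the boundary has dimension at least $L\ln2$ in this metric.

We claim that $|g|\le C(|g|_L+k(g))$, with $C$ independent of $L$ and $\epsilon$. Let $n=|g|_L$. Among the words with value $g$ that consist of at most $n$ segments, each a letter or a subword of a word of $B_L^{\pm1}$, let $P$ be a shortest. It is a simple path, since cutting out a loop does not increase the number of segments. Let $\Pi$ have value $g$ and $k(g)$ costly letters, and take a polygon for $P\Pi^{-1}$ with $N\le n+2k(g)+1$.

The long segments of $P$ have no contact with each other or with tops. They have no three consecutive letters with the same exponent, so their other contacts have length at most $4$. There are at most $CN$ contacts, and the claim follows.

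We have $|\chi(g)|\le|g|_L$. By the claim, \eqref{eq:tilt} and Proposition \ref{prop:green}(a),
\[
\sum_{|g|_L=n}G_R(e,g)\le e^{\beta n}\sum_{k\ge0}(K|S|)^{1+C(n+k)}(K\epsilon)^k\le e^{C_\beta(n+1)},
\]
provided that $\epsilon$ was chosen small enough. The constant $C_\beta$ does not depend on $L$. Markov's inequality and the Borel--Cantelli lemma give $\ln\Gr(R)\le C_\beta$. Since $G_r\le G_R$, Theorem \ref{thm:sub} gives $\dimH\Lambda_r\le C_\beta$ for $r<R$. It remains to take $L$ large.
\end{proof}

\section{Proof of Theorem \ref{thm:sub}}

Now $\Gamma$ and $\mu$ are arbitrary and $1<r<R$. Denote by $\varpi$ the upper limit in the theorem. Fix $r'\in(r,R)$. By irreducibility $G_{r'}(e,x)\le C^{1+|x|}$, so
\begin{equation}\label{eq:subcrit}
r^\ell p_\ell(e,x)\le(r/r')^\ell\,C^{1+|x|}.
\end{equation}

\subsection{Upper bound}
A site $x$ is visited with probability at most $\min\{1,G_r(e,x)\}$. By Markov's inequality and the Borel--Cantelli lemma, $\ln\Gr(r)\le\varpi$.

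By \eqref{eq:subcrit}, there is $c>0$ such that almost surely all but finitely many particles of generation $\ell$, over all $\ell$, satisfy $|V(u)|\ge c\ell$. Let $|V(u)|>n$, and let $v$ be the last ancestor of $u$ with $|V(v)|\le n$. Extend the visual metric to $\Gamma\cup\partial\Gamma$. For large $n$, the path from $V(v)$ to $V(u)$ has visual length at most $C\sum_\ell a^{-\max(n,c\ell)}\le Cna^{-n}$. So $\Lambda_r$ is covered by the balls of radius $Cna^{-n}$ around the visited sites with $n-C\le|x|\le n$. This gives $\dimH\Lambda_r\le\ln\Gr(r)$.

\subsection{Lower bound}
Let $0<h<\varpi$. By \eqref{eq:subcrit}, the times $\ell>Cn$ contribute at most $1$ to $\sum_{|x|=n}G_r(e,x)$. So by the pigeonhole principle there are arbitrarily large $n$, a time $\ell$, a number $m\in(0,1]$ and a subset $B$ of the sphere of radius $n$ such that
\[
r^\ell p_\ell(e,x)\ge m\quad(x\in B),\qquad m\,\#B\ge e^{hn}.
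\]

\step{1} For any $\xi,\xi'\in\partial\Gamma$ there is $f\in\Gamma$ with $f\xi\ne\xi'$. By compactness, we can therefore find $f$ in a fixed finite set, and $B'\subset B$ with $\#B'\ge\#B/C$, such that $(x^{-1}|fx')\le C$ for all $x,x'\in B'$. Losing another constant factor, we may assume that the points of $B'$ are separated by a large fixed distance.

Put $A=B'f$. By the local-to-global principle for quasigeodesics \cite{GH}, every infinite product of elements of $A$ converges in $\partial\Gamma$. If two sequences first differ in their $i$th terms, the Gromov product of their limits is at most $i(n+C)$. Moreover, there is $\ell'$ such that $r^{\ell'}p_{\ell'}(e,g)\ge m/C$ for all $g\in A$.

\step{2} By truncation and thinning, the number of particles of generation $\ell'$ at $g\in A$ dominates a bounded random variable with mean exactly $m'=m/2C\le1/2$. Iterate this along a word $g_1\cdots g_k\in A^k$. The resulting count has mean $m'^k$ and second moment at most $C_nm'^k$, where $C_n$ does not depend on $k$ or on the word. So the site $g_1\cdots g_k$ is occupied in generation $k\ell'$ with probability at least $m'^k/C_n$.

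Choose one particle at each occupied site of $A^k$, and repeat the construction from each of them. We obtain a Galton--Watson tree with bounded offspring and mean $M\ge(m'\#A)^k/C_n$, which exceeds $1$ for large $n$ and $k$. By Hawkes' theorem \cite{Ha}, on survival its boundary has Hausdorff dimension $\ln M$ for the metric $e^{-i}$, where $i$ is the generation at which two rays split. By Step 1, with positive probability
\[
\dimH\Lambda_r\ge\frac{\ln M}{k(n+C)}\ge\frac{hn-C-k^{-1}\ln C_n}{n+C}.
\]
Translations are bi-Lipschitz on $\partial\Gamma$, so the argument that ends the proof of Theorem \ref{thm:full} makes this bound almost sure. Let $k\to\infty$, then $n\to\infty$, and then $h\uparrow\varpi$. \qed

\section{More questions}
Our results leave the following questions open.
\begin{enumerate}[(i)]
\item Which hyperbolic groups carry a transient BRW with full limit set? Can it happen on the fundamental group of a closed hyperbolic $3$-manifold?
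\item Is there a formula for $\dimH\Lambda_R$ that is valid for all step distributions?
\item What is the multifractal spectrum without symmetry? Theorem \ref{thm:sub} suggests replacing the numerator in the formula of \cite{LMW} by the growth rate of $\sum_{|x|\approx\alpha n}\min\{1,r^np_n(e,x)\}$.
\item Can a non-symmetric contact process on a hyperbolic group survive only weakly and still accumulate on the whole boundary?
\end{enumerate}

\end{document}
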